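\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\D}{\operatorname{Deg}_{\max}}
\newcommand{\dobs}{\operatorname{diam}_{\operatorname{obs}}^{(\eps)}}

\begin{document}

\title[Ollivier curvature, isoperimetry, and Poincar\'e inequality]{Ollivier curvature, sharp isoperimetry, and local Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
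We prove the sharp form of M\"unch's isoperimetric concentration inequality for reversible Markov chains with non-negative Ollivier curvature. The optimal constant is given by the same one-dimensional model as on weighted manifolds, at every point of the concentration profile. Moreover, we localize isoperimetry to arbitrary finite subsets. This gives scale invariant $\ell_1$ and $\ell_2$ Poincar\'e inequalities on balls without volume doubling, and answers an open question recorded by Bai, Cheng and Hua. Under positive curvature, we determine the best lower bound on the log-Sobolev constant in terms of the curvature and the minimal transition rate, up to a universal factor. The main new tool is a Laplacian separation principle with obstacles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article treats four problems on reversible Markov chains whose Ollivier curvature is bounded from below:
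\begin{itemize}
\item The optimal constant in the passage from concentration to isoperimetry
\item The local Poincar\'e inequality under non-negative curvature
\item The optimal log-Sobolev constant under positive curvature
\item Gaussian isoperimetry under a negative curvature bound
\end{itemize}

We start with what is known. On weighted manifolds with non-negative Ricci curvature, E.~Milman showed that concentration implies isoperimetry \cite{Mil09,Mil10}, and he found the sharp isoperimetric profile under a diameter bound \cite{Mil15}. For finite Markov chains with non-negative Ollivier curvature \cite{Oll}, M\"unch proved in \cite[Theorem~6.1]{Mun23} that
\begin{equation}\label{eq:Munch}
|\partial W|\ge P_0\,\frac{(m(W)\wedge\eps)\log(1/\eps)}{6\dobs}
\qquad\mbox{for } m(W)\le\frac12 \mbox{ and } \eps\le\frac18 .
\end{equation}
Here $m$ is the reversible measure, $P_0$ is the minimal transition rate, and $\dobs$ is the observable diameter, see Section~\ref{sec:setup}. Brena, Hutchcroft and M\"unch extended this to infinite graphs. They bound $|\partial W|/m(W)$ from below by a multiple of $\log\frac{m(\Lambda)}{2m(W)}/\diam(\Lambda)$ for finite sets $W\subseteq\Lambda$, see \cite[Theorem~2.3]{BHM}. Both estimates involve the entire boundary of $W$.

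A local Poincar\'e inequality needs more, as it may only use the part of the boundary near a given ball. On manifolds it is due to Buser \cite{Bus}, and on metric measure spaces to Rajala \cite{Raj}. On graphs of bounded degree, it was recently derived from non-negative Bakry--\'Emery curvature \cite{GHH}. Under non-negative Ollivier curvature, polynomial volume growth is now known \cite{BHM,BCH1}, but the Poincar\'e inequality is listed as open in \cite{BCH2}.

\subsection{Main results for non-negative curvature}

Unless stated otherwise, the results in this introduction refer to the combinatorial distance. We define
\begin{equation}\label{eq:I}
I_\eps(v):=\inf_{s>0}\,(v+s)\log\frac{1-\eps+s}{\eps+s}.
\end{equation}
For $\eps=0$, this is Milman's model profile from \cite{Mil15}. In Theorem~\ref{thm:sharp}, we prove
\[
|\partial W|\ge P_0\,\frac{I_\eps(m(W))}{\dobs+4}
\qquad\mbox{for } m(W)\le\frac12\mbox{ and all }\eps<\frac12 .
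\]
The constant $I_\eps(v)$ is optimal for every pair $(\eps,v)$, see Theorem~\ref{thm:sharpExample}.

When $\log(1/\eps)$ is large compared to the observable diameter, the logarithm in \eqref{eq:Munch} can be replaced by a power. Indeed, Theorem~\ref{thm:power} gives
\[
\frac{|\partial W|}{m(W)}\ge P_0\left(\left(\frac{1-\eps}{m(W)+\eps}\right)^{1/\dobs}-1\right).
\]
As $\eps\to0$, equality occurs for every value of the diameter. The same theorem improves \eqref{eq:Munch} for all path distances.

Our second main result is a localization. In Theorem~\ref{thm:local}, we bound the boundary of $W$ \emph{near} a finite set $\Lambda$ using only the concentration of $m$ \emph{within} $\Lambda$. Consider, for instance, the simple random walk on a finite or infinite graph with non-negative curvature and degrees at most $D$. Then for all vertices $o$, all $r\ge1$, all functions $u$ and $p\in\{1,2\}$,
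\[
\min_{c\in\R}\sum_{x\in B_r(o)}\deg(x)\,|u(x)-c|^p\le 1200\,D\,r^p\sum_{\substack{\{x,y\}\subseteq B_{15\sqrt D r}(o)\\ x\sim y}}|u(y)-u(x)|^p,
\]
see Corollary~\ref{cor:Poincare}. This answers the question on the Poincar\'e inequality from \cite{BCH2}. In view of \cite{Del}, volume doubling is now the only missing ingredient for the parabolic Harnack inequality on such graphs.

\subsection{Main results for positive and negative curvature}

Suppose that the curvature is at least $K>0$ and that the total jump rates are at most one. Peres and Tetali conjectured that the modified log-Sobolev constant is at least of order $K$. This holds under an additional sectional curvature condition \cite{Mun23,CMS}, but fails in general \cite{Mun23}. Salez and Youssef then conjectured $\alpha\gtrsim K/\log(1/P_0)$ for the log-Sobolev constant $\alpha$ \cite{SY}, which fails as well \cite{Mun25}. In terms of $K$ and $P_0$, the known bounds are $\alpha\gtrsim KP_0^2$ from \cite{Mun23}, and $\alpha\gtrsim K^2/\log(1/P_0)$, which follows from a remark in \cite{Mun25}. In Theorem~\ref{thm:LSI}, we prove
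\[
\alpha\gtrsim\frac{K^{3/2}}{\log\left(1+\sqrt K/P_0\right)}.
\]
This is attained up to a universal factor for all $K\le\frac1{16}$ and $P_0\le\frac18$, see Theorem~\ref{thm:LSIexample}. The proof goes through a dimension free inequality of L\'evy--Gromov type, Theorem~\ref{thm:LG}.

If the curvature is only at least $-K$, we show in Theorem~\ref{thm:negative} that Gaussian concentration with rate $\rho>K/(2P_0)$ still implies Gaussian isoperimetry. For $P_0=1$, this is Milman's threshold from \cite{Mil10}.

\subsection{Method and remaining questions}

The proof of \eqref{eq:Munch} rests on the Laplacian separation principle \cite[Theorem~5.1]{Mun23}, which originates in \cite{HM}. It yields a solution of the eikonal equation with constant Laplacian on a given cut. The values of the solution on the cut are not controlled, so its gradient lines may reach the cut arbitrarily far away. We confine these values between two obstacles. One of the obstacles leads to a Heintze--Karcher inequality, and both together lead to the localization.

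We do not prove volume doubling, and we assume reversibility throughout. We do not know whether the dilation factor in the Poincar\'e inequality can be made independent of the degree. The numerical constants in Sections~\ref{sec:local} and~\ref{sec:signed} are not optimized.

\section{Setup and notation}\label{sec:setup}

A metric Markov chain $G=(V,P,d)$ consists of
\begin{itemize}
\item a finite or countable set $V$ with at least two elements,
\item rates $P:V^2\to[0,\infty)$, where $x\sim y$ means $x\ne y$ and $P(x,y)>0$,
\item a metric $d$ such that any two vertices $x,y$ are joined by a geodesic, i.e., a path $x=x_0\sim\ldots\sim x_n=y$ with $d(x,y)=\sum_k d(x_{k-1},x_k)$.
\end{itemize}
The distance is called combinatorial if $d(x,y)=1$ for all $x\sim y$. All chains are reversible, that is, $w(x,y):=m(x)P(x,y)$ is symmetric for some $m:V\to(0,\infty)$. For finite $V$, we normalize $m(V)=1$. We assume that every vertex has finitely many neighbors, that all balls are finite, and that
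\[
\D:=\sup_x\sum_{y\sim x}P(x,y)<\infty,\qquad P_0:=\inf_{x\sim y}P(x,y)d(x,y)^2>0 .
\]
We write $B_r(A):=\{x:d(x,A)\le r\}$, and $\cl(A)$ for $A$ together with its neighbors. For a finite set $\emptyset\ne W\ne V$, we put
\[
|\partial W|:=\sum_{x\in W,\,y\notin W}w(x,y)d(x,y),\qquad h(W):=\frac{|\partial W|}{m(W)}.
\]
For finite $V$, the observable diameter is, as in \cite{Mun23},
\[
\dobs:=\max\{d(A,B): m(A)\ge\eps,\ m(\cl(B))\ge\eps\}.
\]

The Laplacian is $\Delta f(x):=\sum_yP(x,y)(f(y)-f(x))$. For finitely supported $\psi$, Green's formula reads
\begin{equation}\label{eq:Green}
-\sum_x m(x)\psi(x)\Delta f(x)=\sum_{\{x,y\}}w(x,y)(\psi(y)-\psi(x))(f(y)-f(x)),
\end{equation}
where the last sum runs over unoriented edges. For $\psi=1_A$, the right hand side is $\sum_{x\in A,\,y\notin A}w(x,y)(f(x)-f(y))$.

Let $\Lip(1)$ be the set of $1$-Lipschitz functions. The Ollivier curvature of $x\sim y$ is
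\[
\kappa(x,y):=\inf\left\{\frac{\Delta f(x)-\Delta f(y)}{d(x,y)}: f\in\Lip(1),\ f(y)-f(x)=d(x,y)\right\}.
\]
For simple random walks, this is the Lin--Lu--Yau curvature \cite[Theorem~2.1]{MW}. We write $\kappa\ge K$ if the bound holds on all edges. In this case, summing along a geodesic gives for all $x,y\in V$ and $f\in\Lip(1)$,
\begin{equation}\label{eq:ray}
f(y)-f(x)=d(x,y)\quad\Longrightarrow\quad \Delta f(x)-\Delta f(y)\ge K\,d(x,y).
\end{equation}
For a birth death chain with combinatorial distance, the definition gives
\begin{equation}\label{eq:bd}
\kappa(k,k+1)=c_k-c_{k+1},\qquad\mbox{where } c_k:=P(k,k+1)-P(k,k-1).
\end{equation}

\section{Laplacian separation with obstacles}

In this section, we solve the obstacle problem and deduce a volume estimate for neighborhoods. For $\emptyset\ne W\subsetneq V$, we denote by $Z$ the set of vertices in $W$ which have a neighbor outside $W$.

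\subsection{The obstacle problem}

The iteration in the next proof is a truncated version of the Laplacian separation flow of Li and M\"unch \cite{LM}.

\begin{theorem}\label{thm:obstacle}
Assume $\kappa\ge-K$ with $K\ge0$, and put $Lf:=-\Delta f+Kf$. Let $\emptyset\ne W\subsetneq V$, let $a<b$ and $H\in\R$. Then there is $f\in\Lip(1)$ with the following properties.
\begin{enumerate}[(i)]
\item On $Z$ we have $a\le f\le b$. Moreover, $f=\min_{z\in Z}(f(z)+d(\cdot,z))$ on $W$, and $f=\max_{z\in Z}(f(z)-d(\cdot,z))$ on $V\setminus W$.
\item If $x\in W$ and $f(x)<b$, then $Lf(x)\ge H$.
\item If $y\notin W$, and if $f(y)>a$ or $f>a$ on all of $Z$, then $Lf(y)\le H$.
\item Every $x\in W\setminus Z$ has a neighbor $x^-\in W$ with $f(x^-)=f(x)-d(x,x^-)$. Every $y\notin W$ has a neighbor $y^+$ with $f(y^+)=f(y)+d(y,y^+)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau:=1/(K+2\D)$ and $Qf:=f-\tau(Lf-H)$. The map $Q$ is order preserving. We first check that it preserves $\Lip(1)$. Let $f\in\Lip(1)$ and $x\sim y$, and write $f(y)-f(x)=d(x,y)-\eta$. The function
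\[
\tilde f:=\max\big(f,\ f(x)+d(x,y)-d(\cdot,y)\big)\in\Lip(1)
\]
satisfies $\tilde f(y)-\tilde f(x)=d(x,y)$ and $0\le\tilde f-f\le\eta$. The curvature bound for $\tilde f$ gives $\Delta f(y)-\Delta f(x)\le Kd(x,y)+2\D\eta$. Hence,
\[
Qf(y)-Qf(x)\le(1-\tau K)(d(x,y)-\eta)+\tau Kd(x,y)+2\tau\D\eta=d(x,y).
\]

For a $1$-Lipschitz function $g:Z\to[a,b]$, let $Sg$ be its extension to $V$ by the two formulas in (i). Both formulas are $1$-Lipschitz and agree with $g$ on $Z$. Every edge lies in $W$ or in $Z\cup(V\setminus W)$, so $Sg\in\Lip(1)$. As $g$ is bounded and balls are finite, $Sg(x)$ is an extremum over a finite subset of $Z$ which does not depend on $g$. Therefore,
\[
Tf:=S\big(\min(b,\max(a,Qf))|_Z\big)
\]
defines an order preserving self-map of $\Lip(1)$ which is continuous under pointwise convergence. The sequence $T^n(Sb)$ is decreasing and bounded below by $Sa$. Its limit $f$ satisfies $Tf=f$, which gives (i).

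Let $z\in Z$. If $f(z)<b$, then $Qf(z)\le f(z)$, so $Lf(z)\ge H$. If $f(z)>a$, then $Qf(z)\ge f(z)$, so $Lf(z)\le H$. By \eqref{eq:ray}, we have $Lf(y)\ge Lf(x)$ whenever $f(y)-f(x)=d(x,y)$. Comparing a vertex with a point $z\in Z$ attaining the extremum in (i) proves (ii) and (iii). The first step of a geodesic towards $z$ proves (iv).
\end{proof}

Removing the obstacles gives back the separation principle \cite[Theorem~5.1]{Mun23} in the form we need.

\begin{corollary}\label{cor:separation}
Let $V$ be finite, $\kappa\ge0$ and $\emptyset\ne W\subsetneq V$. There are $C\in\R$ and $f\in\Lip(1)$ satisfying (iv) such that $-\Delta f\ge C$ on $W$ and $-\Delta f\le C$ on $V\setminus W$. Moreover,
\begin{equation}\label{eq:Cbound}
C\,m(W)\le|\partial W|\qquad\mbox{and}\qquad -C\,m(V\setminus W)\le|\partial W|.
\end{equation}
\end{corollary}

\begin{proof}
Let $D:=\diam(V)$, so that $|\Delta f|\le D\D$ for $f\in\Lip(1)$. We apply Theorem~\ref{thm:obstacle} with $K>0$, $H=0$ and $b=-a=D+2D\D/K$. If $f\ge b$ somewhere, then $f>0$ and $Lf>0$ everywhere, contradicting (iii). Similarly, $f\le a$ somewhere contradicts (ii). Thus $|f|<b$, and (ii) and (iii) apply at all vertices. As $K\to0$, the function $Kf$ stays bounded and its oscillation tends to zero. Along a subsequence, $-Kf$ converges to a constant $C$, and $f-\min f$ converges to the desired function. Finally, \eqref{eq:Cbound} follows from \eqref{eq:Green}.
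\end{proof}

\subsection{A Heintze--Karcher inequality}

We estimate volumes by counting the flux of $f$ through its level sets.

\begin{lemma}\label{lem:flux}
Let $W$ be finite and let $f\in\Lip(1)$ satisfy (iv). Assume that the sets $S_t:=\{y\notin W:f(y)\ge t\}$ are finite, and put $\Phi(t):=|\partial W|-\sum_{y\in S_t}m(y)\Delta f(y)$. Then there is a continuous, piecewise linear function $M$ with
\[
m(S_t)\le M(t)\le m(\cl(\{f>t\})\setminus W)\qquad\mbox{and}\qquad -P_0M'\le\Phi\ \mbox{ a.e.}
\]
For the combinatorial distance, we also have $P_0(m(S_{t-1})-m(S_t))\le\Phi(t)$.
\end{lemma}

\begin{proof}
Let $Y_t:=\{y\notin W:f(y)<t\le f(y^+)\}$. We apply \eqref{eq:Green} to $1_{S_t}$. An edge from $S_t$ to $W$ contributes at least $-wd$, and all other edges leaving $S_t$ contribute positively. Let $y\in Y_t$. If $y^+\notin W$, then the edge $\{y,y^+\}$ leaves $S_t$ and contributes $wd$. If $y^+\in W$, then it is a boundary edge of $W$ which does not meet $S_t$. Hence,
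\[
\Phi(t)\ge\sum_{y\in Y_t}w(y,y^+)d(y,y^+)\ge P_0\sum_{y\in Y_t}\frac{m(y)}{d(y,y^+)}.
\]
The claims follow with
\[
M(t):=\sum_{y\notin W}m(y)\min\left(1,\frac{(f(y^+)-t)_+}{d(y,y^+)}\right),
\]
and from $Y_t=S_{t-1}\setminus S_t$ in the combinatorial case.
\end{proof}

On manifolds, a mean curvature bound controls the volume of neighborhoods \cite{HK}. We show that every finite set has a large subset which behaves as if its mean curvature were at most $H$.

\begin{theorem}\label{thm:HK}
Assume $\kappa\ge-K$ with $K\ge0$. Let $\emptyset\ne W\subsetneq V$ be finite and $H>0$. Then there is $W_H\subseteq W$ with $m(W\setminus W_H)\le|\partial W|/H$ such that for all $r\ge0$,
\[
m(B_r(W_H)\setminus W)\le\frac{|\partial W|}{H}\left(e^{Hr/P_0}-1\right)e^{Kr^2/(2P_0)}.
\]
If $K=0$, $d$ is combinatorial and $r\in\N_0$, then $e^{Hr/P_0}$ can be replaced by $(1+H/P_0)^r$.
\end{theorem}

\begin{proof}
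We apply Theorem~\ref{thm:obstacle} with $b=0$ and $a=-\diam(W)-1$, and we set $W_H:=W\cap\{f\ge0\}$. On $W\setminus W_H$, we have $-\Delta f\ge H$ by (ii). In \eqref{eq:Green} for $1_{W\setminus W_H}$, the edges to $W_H$ contribute negatively. Thus, $Hm(W\setminus W_H)\le|\partial W|$.

We can assume $W_H\ne\emptyset$. Then $f>a$ on $Z$, and (iii) gives $-\Delta f\le H+Kr$ on $S_{-r}$. By (i), we have $f\le-d(\cdot,Z)$ on $Z\cup(V\setminus W)$. So the sets $S_t$ are finite and $\cl(\{f>0\})\subseteq W$. By Lemma~\ref{lem:flux}, the function $N(r):=M(-r)$ satisfies
\[
N(0)=0,\qquad P_0N'(r)\le|\partial W|+(H+Kr)N(r).
\]
As $B_r(W_H)\setminus W\subseteq S_{-r}$, Gronwall's lemma proves the first estimate. In the combinatorial case with $K=0$, Lemma~\ref{lem:flux} shows that $|\partial W|+Hm(S_{-r})$ grows at most by the factor $1+H/P_0$ when $r$ increases by one. This proves the second estimate.
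\end{proof}

For $K=0$ and the combinatorial distance, letting $H\downarrow h(W)$ gives
\[
\left(1+h(W)/P_0\right)^{\diam(\Lambda)}\ge m(\Lambda)/m(W)
\]
for all finite $\Lambda\supseteq W$. This strengthens \cite[Theorem~2.3]{BHM}.

\section{Non-negative curvature and isoperimetry}

In this section, $V$ is finite, $\kappa\ge0$ and $\eps\in(0,\frac12)$. We write $R:=\dobs$. For $f\in\Lip(1)$, let $t_*$ be minimal with $m(\{f\le t_*\})\ge\eps$. By the definition of $R$,
\begin{equation}\label{eq:tails}
m(\{f<t_*\})<\eps\qquad\mbox{and}\qquad m(\cl(\{f>t_*+R\}))<\eps .
\end{equation}

\subsection{The sharp profile}

To reach the optimal constant, we count the flux on both sides of the cut at once, using every boundary edge only once.

\begin{lemma}\label{lem:window}
Let $d$ be combinatorial, and let $f$ and $C$ be as in Corollary~\ref{cor:separation}. For $t\in\R$, put $J:=\{t<f\le t+1\}$, $A:=W\cap\{f\le t\}$ and $B:=\{f>t+1\}\setminus W$. Then,
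\[
P_0\,m(J)\le|\partial W|+C\,(m(B)-m(A)).
\]
\end{lemma}

\begin{proof}
We split $J$ into $J_1:=J\cap(W\setminus Z)$, $J_2:=\{y\in J\setminus W:y^+\notin W\}$ and the remainder $J_3$. In \eqref{eq:Green} for $1_A$, all edges from $A$ to $W\setminus A$ contribute negatively. They include $\{x^-,x\}$ for $x\in J_1$. Hence,
\[
P_0\,m(J_1)\le-Cm(A)+\sum_{x\in A,\,y\notin W}w(x,y)(f(x)-f(y)).
\]
In the same way, \eqref{eq:Green} for $1_B$ and the edges $\{y,y^+\}$ with $y\in J_2$ give
\[
P_0\,m(J_2)\le Cm(B)+\sum_{x\in W,\,y\in B}w(x,y)(f(x)-f(y)).
\]
Every vertex of $J_3$ now marks a boundary edge of $W$. A vertex $x\in Z$ marks any of its boundary edges, and a vertex $y\notin W$ marks $\{y,y^+\}$. No edge is marked twice, since $y^+\notin J$. So the marked edges have total weight at least $P_0\,m(J_3)$.

After adding the three estimates, the weight of an edge with $x\in W$ and $y\notin W$ has the coefficient
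\[
(f(x)-f(y))(1_A(x)+1_B(y))+1_{\{x,y\}\text{ is marked}} .
\]
It remains to see that this is at most one. As $f\in\Lip(1)$, we cannot have both $x\in A$ and $y\in B$. This settles the unmarked edges. If $x$ marks the edge, then $x\notin A$, and $y\in B$ forces $f(x)<f(y)$. If $y$ marks the edge, then $x\notin A$ and $y\notin B$. This finishes the proof.
\end{proof}

We now give the sharp inequality, with $I_\eps$ as in \eqref{eq:I}.

\begin{theorem}\label{thm:sharp}
Let $G$ be a finite chain with combinatorial distance and $\kappa\ge0$. Let $0<m(W)\le\frac12$ and $0<\eps<\frac12$. Then,
\[
|\partial W|\ge P_0\,\frac{I_\eps(m(W))}{\dobs+4}.
\]
\end{theorem}

\begin{proof}
Take $f$ and $C$ from Corollary~\ref{cor:separation}. We cut $(t_*-\frac12,t_*+R+\frac12]$ into $n:=R+1$ unit intervals and call their preimages under $f$ layers. By \eqref{eq:tails}, the mass above all layers and the mass below all layers are both less than $\eps$.

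Lemma~\ref{lem:window} bounds the mass of a layer in terms of the part of $W$ below it and the part of $V\setminus W$ above it. This bound and \eqref{eq:Cbound} are unchanged if we swap $W$ with $V\setminus W$, above with below, and $C$ with $-C$. Since $I_\eps$ is increasing, we can therefore assume $C\ge0$, provided that we allow any value $v:=m(W)\in(0,1)$.

If $C=0$, summing over the layers gives $P_0(1-2\eps)\le n|\partial W|$. This suffices, as $s\to\infty$ in \eqref{eq:I} shows $I_\eps(v)\le1-2\eps$.

Now let $C>0$. We put $c:=C/P_0$ and $s:=|\partial W|/C-v$, which is non-negative by \eqref{eq:Cbound}. We number the layers by $j=0,\ldots,n-1$ from the top. Let $u_j$ be the mass above layer $j$, let $u_n$ be the mass in or above the last layer, and let $a_j$ be the mass of $W$ in layer $j$. In Lemma~\ref{lem:window}, we have $m(B)-m(A)=u_j+a_j-v$. With
\[
\delta:=\frac{cv}{2(1+c)}\qquad\mbox{and}\qquad z_j:=u_j+s+\delta,
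\]
the lemma becomes
\begin{equation}\label{eq:recursion}
a_j\le z_{j+1}-z_j\le c\,(z_j+a_j-\delta).
\end{equation}
We claim that
\[
z_{j+1}\le(1+c)\,z_j\left(1+\frac{2ca_j}{v}\right).
\]
This is clear if $a_j\le\delta$. If $a_j>\delta$, then $cz_j\ge\delta$. Indeed, this follows from $z_j\ge\delta$ if $c\ge1$, and \eqref{eq:recursion} gives $cz_j\ge(1-c)a_j+c\delta\ge\delta$ if $c<1$. Thus $(1+c)z_j\ge v/2$, and the claim follows from \eqref{eq:recursion}.

Using $\sum_ja_j\le v$, $u_0<\eps$ and $u_n>1-\eps$, we obtain
\[
I_\eps(v)\le(v+s+\delta)\log\frac{z_n}{z_0}\le(v+s)\,\frac{1+3c/2}{1+c}\,\big(n\log(1+c)+2c\big).
\]
The last fraction is at most $\min(\sqrt{1+c},\frac32)$, and $\sqrt{1+c}\,\log(1+c)\le c$. Hence,
\[
I_\eps(v)\le(n+3)\,c\,(v+s)=(R+4)\,\frac{|\partial W|}{P_0},
\]
which proves the theorem.
\end{proof}

The logarithm in \eqref{eq:I} is at least $(1-2\eps)/(\frac12+s)$. Hence $I_\eps(v)\ge2v(1-2\eps)$ for $v\le\frac12$, and we get the following bound on the Cheeger constant.

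\begin{corollary}
Under the assumptions of Theorem~\ref{thm:sharp},
\[
\min_{0<m(W)\le1/2}h(W)\ge\frac{2(1-2\eps)P_0}{\dobs+4}.
\]
\end{corollary}

\subsection{Small sets and general distances}

The next estimate only uses the outer side of the cut.

\begin{theorem}\label{thm:power}
Let $G$ be a finite chain with $\kappa\ge0$. Let $\emptyset\ne W\subsetneq V$, $0<\eps<\frac12$ and $R=\dobs$. Then,
\[
\exp\left(\frac{R\,h(W)}{P_0}\right)\ge\frac{1-\eps}{m(W)+\eps}.
\]
For the combinatorial distance, the left hand side can be replaced by $(1+h(W)/P_0)^R$.
\end{theorem}

\begin{proof}
Let $v:=m(W)$ and $h:=h(W)$, and take $f$ from Corollary~\ref{cor:separation}. By \eqref{eq:Cbound}, we have $-\Delta f\le h$ outside $W$. So $\Phi(t)\le h(v+m(S_t))$ in Lemma~\ref{lem:flux}, and $-P_0M'\le h(v+M)$. With \eqref{eq:tails}, we conclude
\[
1-\eps\le v+M(t_*)\le e^{hR/P_0}(v+M(t_*+R))\le e^{hR/P_0}(v+\eps).
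\]
In the combinatorial case, we instead iterate $v+m(S_{t-1})\le(1+h/P_0)(v+m(S_t))$.
\end{proof}

For $v\le\frac12$ and $\eps\le\frac18$, we have $v\log\frac{1-\eps}{v+\eps}\ge\frac12(v\wedge\eps)\log\frac1\eps$. By concavity in $v$, it suffices to check this at $v\in\{0,\eps,\frac12\}$. Hence Theorem~\ref{thm:power} improves \eqref{eq:Munch} in its whole range and for every path distance.

\subsection{Optimality}

We first consider Theorem~\ref{thm:power}. Let $H\ge1$. On $\{0,\ldots,n\}$, we set $P(k,k+1)=1$ for $k<n$, $P(k,k-1)=1+H$ for $0<k<n$, and $P(n,n-1)=H$. Then $P_0=1$, and $\kappa\ge0$ by \eqref{eq:bd}. The set $W=\{n\}$ has $h(W)=H$ and $m(W)=(1+H)^{-n}$. So equality holds as $\eps\to0$, whereas \eqref{eq:Munch} only gives $h(W)\gtrsim\log(1+H)$.

Next, we show that $I_\eps(v)$ cannot be increased in Theorem~\ref{thm:sharp}.

\begin{theorem}\label{thm:sharpExample}
Let $0<\eps<\frac12$, $0<v\le\frac12$ and $s>0$. There are birth death chains with $\kappa\ge0$, $P_0=1$ and observable diameters $R_n$, and sets $W_n$ with $m(W_n)\le v$ and $m(W_n)\to v$, such that
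\[
\limsup_{n\to\infty}\,(R_n+4)\,|\partial W_n|\le(v+s)\log\frac{1-\eps+s}{\eps+s}.
\]
\end{theorem}

\begin{proof}
Let $\beta:=\log(1+1/s)$. On $\{0,\ldots,n\}$, we set $P(k,k+1)=1$ and $P(k+1,k)=e^{\beta/n}$ for $k<n$. Then $\kappa\ge0$ by \eqref{eq:bd}. After rescaling to $[0,1]$, the measures $m$ converge to the measure $\mu$ with $\mu([x,1])+s=(1+s)e^{-\beta x}$. Its density is $\beta(\mu([x,1])+s)$. Let $W_n$ be the largest set $\{k,\ldots,n\}$ of measure at most $v$. Then $n|\partial W_n|\to\beta(v+s)$.

Let $x_0<x_1$ be given by $\mu([0,x_0])=\mu([x_1,1])=\eps$, so that $\beta(x_1-x_0)=\log\frac{1-\eps+s}{\eps+s}$. It remains to show that every limit point $\delta>0$ of $R_n/n$ is at most $x_1-x_0$. Taking Hausdorff limits, we find closed sets $A,B\subseteq[0,1]$ of $\mu$-measure at least $\eps$ at distance $\delta$. By symmetry, assume $\min A<\min B=:y$. Then $y\le x_1$, and the interval $(y-\delta,y)\subseteq[0,1]$ avoids $A\cup B$. If $y-\delta\ge x_0$, we are done. Otherwise, since the density is decreasing,
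\[
\mu((x_0,x_0+\delta))\le\mu((y-\delta,y))\le1-2\eps .
\]
This again gives $\delta\le x_1-x_0$.
\end{proof}

\section{Non-negative curvature and local Poincar\'e inequality}\label{sec:local}

In this section, $V$ may be infinite, $d$ is combinatorial and $\kappa\ge0$. We fix a finite set $\Lambda\ne\emptyset$ and numbers $R\ge1$ and $\delta\ge0$ such that
\begin{equation}\label{eq:localConc}
d(A,B)\le R\qquad\mbox{for all } A,B\subseteq\Lambda\mbox{ with } m(A)>\delta \mbox{ and } m(B)>\delta .
\end{equation}
For $\delta=0$, this means $\diam(\Lambda)\le R$. We write
\[
\ell:=\sqrt{\D/P_0}\ge1,\qquad\Lambda^*:=B_{7\ell R}(\Lambda),\qquad
\mathcal E_p^*(u):=\sum_{\{x,y\}\subseteq\Lambda^*}w(x,y)|u(y)-u(x)|^p .
\]
The idea is to place the obstacles at $\pm R$. Most of $\Lambda$ then stays away from one of them. On the corresponding side of the cut, we get a superharmonic function with unit gradient, to which a Caccioppoli argument applies.

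\subsection{One side of every cut satisfies a Dirichlet estimate}

\begin{lemma}\label{lem:dichotomy}
For every $W\subseteq V$, there are $U\in\{W,V\setminus W\}$ and $N\subseteq\Lambda$ with $m(N)\le\delta$ such that, for $p\in\{1,2\}$ and all $\phi\ge0$ vanishing outside $U$,
\begin{equation}\label{eq:Dirichlet}
\sum_{x\in\Lambda\setminus N}m(x)\phi(x)^p\le\frac{300R^p}{P_0}\,\mathcal E_p^*(\phi).
\end{equation}
\end{lemma}

\begin{proof}
If $W\in\{\emptyset,V\}$, we take $U=N=\emptyset$. Otherwise, we apply Theorem~\ref{thm:obstacle} with $K=H=0$ and $b=-a=R$. By \eqref{eq:localConc}, one of the sets $\Lambda\cap\{f>R/2\}$ and $\Lambda\cap\{f<-R/2\}$ has measure at most $\delta$. We call it $N$. In the first case, we put $U:=W$ and $g:=f$. In the second case, we put $U:=V\setminus W$ and $g:=-f$. In both cases,
\begin{itemize}
\item $g\ge-R$ on $U$, and $g\le R/2$ on $\Lambda\setminus N$,
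\item $\Delta g\le0$ on $U\cap\{g<R\}$,
\item every $z\in U$ has a neighbor $z'$ with $z'\notin U$ or $g(z')=g(z)-1$.
\end{itemize}
We define
\[
\eta:=\frac1{3\ell},\qquad\xi:=R-g-\eta\,d(\cdot,\Lambda),\qquad\zeta:=\xi_+,\qquad\Omega:=U\cap\{\xi>0\}.
\]
On $\Omega$, we have $\Delta g\le0$, $\zeta\le2R$ and $d(\cdot,\Lambda)<6\ell R$. So the set $E$ of edges meeting $\Omega$ is finite and lies within $\Lambda^*$. Moreover, $\Omega$ contains $U\cap(\Lambda\setminus N)$. With $\psi:=\phi^p$, it thus suffices to estimate $\Sigma:=\sum_{z\in\Omega}m(z)\psi(z)$.

We orient every edge $e=(x,y)\in E$ so that $\phi(x)\le\phi(y)$. We write $\nabla F:=F(y)-F(x)$, $\psi_e:=\psi(x)$ and $\gamma_e:=|\nabla g|\le1$. The function $\psi\zeta\ge0$ is supported in $\Omega$, so \eqref{eq:Green} gives
\begin{equation}\label{eq:Cacc}
0\le\sum_{e\in E}w(e)\,\nabla(\psi\zeta)\,\nabla g=\sum_{e\in E}w(e)\big(\psi_e\nabla\zeta+\zeta(y)\nabla\psi\big)\nabla g .
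\end{equation}
If $\xi>0$ at both ends of $e$, we put $\mu_e:=1$. Otherwise $\xi>0$ at exactly one end, and we put $\mu_e:=\max(\zeta(x),\zeta(y))/|\nabla\xi|\le1$. In both cases, $\nabla\zeta=\mu_e\nabla\xi$, and therefore
\[
\nabla\zeta\,\nabla g\le\mu_e(\eta\gamma_e-\gamma_e^2)\le\frac{\mu_e}2(\eta^2-\gamma_e^2).
\]
If $\nabla\psi\ne0$, then $y\in U$. Together with $|\nabla\xi|\le2\le2R$, this gives $\zeta(y)\le2R\mu_e$. Next, we have
\[
2R\gamma_e\nabla\psi\le\tfrac14\gamma_e^2\psi_e+18R^p|\nabla\phi|^p .
\]
This is clear for $p=1$. For $p=2$, it follows from $\nabla\psi=2\phi(x)\nabla\phi+|\nabla\phi|^2$ and Young's inequality. Finally, $\sum_ew(e)\psi_e\le\D\Sigma$, because $\psi_e$ is the minimum of $\psi$ on $e$ and $e$ meets $\Omega$. Inserting these estimates and $\eta^2\D=P_0/9$ into \eqref{eq:Cacc} yields
\begin{equation}\label{eq:gradient}
\sum_{e\in E}w(e)\mu_e\gamma_e^2\psi_e\le\frac29P_0\Sigma+72R^p\mathcal E_p^*(\phi).
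\end{equation}

We now bound the left hand side from below. For $z\in\Omega$, consider the edge $e=\{z,z'\}$. These edges are pairwise distinct, and $w(e)\ge P_0m(z)$. If $z'\notin U$, then $\psi(z)=|\nabla\phi|^p$. Otherwise $\gamma_e=1$ and $\xi(z')\ge\xi(z)+1-\eta>0$, so $\mu_e=1$. In both cases,
\[
\psi(z)\le2\mu_e\gamma_e^2\psi_e+2|\nabla\phi|^p .
\]
Summing over $z$ and using \eqref{eq:gradient}, we get $P_0\Sigma\le\frac49P_0\Sigma+146R^p\mathcal E_p^*(\phi)$. This proves \eqref{eq:Dirichlet}.
\end{proof}

\subsection{Relative isoperimetry and Poincar\'e inequality}

We note that $\mathcal E_1^*(1_W)$ is the size of the boundary of $W$ within $\Lambda^*$.

\begin{theorem}\label{thm:local}
Let $G$ be a chain with combinatorial distance and $\kappa\ge0$. Assume \eqref{eq:localConc}.
\begin{enumerate}[(i)]
\item For all $W\subseteq V$,
\[
\min\big(m(\Lambda\cap W),\,m(\Lambda\setminus W)\big)\le\delta+\frac{300R}{P_0}\,\mathcal E_1^*(1_W).
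\]
\item If $\delta=0$, then for all $u\in\R^V$ and $p\in\{1,2\}$,
\[
\min_{c\in\R}\sum_{x\in\Lambda}m(x)|u(x)-c|^p\le\frac{300R^p}{P_0}\,\mathcal E_p^*(u).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we take $\phi=1_U$ in Lemma~\ref{lem:dichotomy}.

For (ii), we call a set $U$ good if \eqref{eq:Dirichlet} holds with $N=\emptyset$ for all $\phi\ge0$ vanishing outside $U$. This only depends on $U\cap\Lambda^*$, and sets disjoint from $\Lambda^*$ are good. By Lemma~\ref{lem:dichotomy}, every set or its complement is good.

Let $c_1<\ldots<c_n$ be the values of $u$ on $\Lambda^*$. The set $\{u>c_n\}$ is good. Let $k$ be minimal such that $\{u>c_k\}$ is good. Then $\{u<c_k\}$ is good as well. Indeed, it is disjoint from $\Lambda^*$ if $k=1$, and otherwise it agrees on $\Lambda^*$ with the complement of $\{u>c_{k-1}\}$. We add \eqref{eq:Dirichlet} for $(u-c_k)_+$ and $(u-c_k)_-$. The two energies sum to at most $\mathcal E_p^*(u)$, which finishes the proof.
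\end{proof}

Choosing $\Lambda=B_r(o)$ and $R=2r$ gives the Poincar\'e inequality on balls.

\begin{corollary}\label{cor:Poincare}
Let $G$ be a chain with combinatorial distance and $\kappa\ge0$, and let $\ell=\sqrt{\D/P_0}$. For all $o\in V$, $r\ge1$, $u\in\R^V$ and $p\in\{1,2\}$,
\[
\min_{c\in\R}\sum_{x\in B_r(o)}m(x)|u(x)-c|^p\le\frac{1200\,r^p}{P_0}\sum_{\{x,y\}\subseteq B_{15\ell r}(o)}w(x,y)|u(y)-u(x)|^p .
\]
\end{corollary}

For the simple random walk on a graph with degrees at most $D$, we have $\D=1$ and $P_0\ge1/D$. This gives the inequality stated in the introduction. The corollary also covers the biased random walk on $\mathbb Z$, whose reversible measure is not doubling.

\section{Positive and negative curvature}\label{sec:signed}

In this section, $V$ is finite. All lower bounds are derived from Theorem~\ref{thm:HK}.

\subsection{An inequality of L\'evy--Gromov type}

We combine Theorem~\ref{thm:HK} with the transport estimate \eqref{eq:transport} below, which is known, see \cite{FS}.

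\begin{theorem}\label{thm:LG}
Let $G$ be a finite chain with combinatorial distance and $\kappa\ge K>0$. If $0<m(W)\le\frac12$, then
\[
\log\frac1{m(W)}\le\frac{8h(W)}K\log\left(1+\frac{4h(W)}{P_0}\right).
\]
In particular, $h(W)^2\ge\frac1{32}KP_0\log(1/m(W))$.
\end{theorem}

\begin{proof}
Let $v:=m(W)$ and $h:=h(W)$. For $g\in\Lip(1)$ with mean $\bar g$, we solve $-\Delta u=g-\bar g$. The curvature bound at an edge where $u$ has maximal slope shows $Ku\in\Lip(1)$. By \eqref{eq:Green},
\begin{equation}\label{eq:transport}
\frac1v\sum_{x\in W}m(x)g(x)-\bar g\le\frac hK .
\end{equation}
Let $W':=W_{4h}$ be the set from Theorem~\ref{thm:HK} for the curvature bound zero, so that $m(W')\ge3v/4$. We choose $r:=\lfloor8h/K\rfloor$ and $g:=(r+1-d(\cdot,W'))_+$. Then \eqref{eq:transport} gives
\[
\frac34-m(B_r(W'))\le\frac h{K(r+1)}<\frac18 .
\]
Hence by Theorem~\ref{thm:HK},
\[
\frac58<m(B_r(W'))\le\frac{3v}4+\frac v4\left(1+\frac{4h}{P_0}\right)^r .
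\]
As $v\le\frac12$, we obtain $v(1+4h/P_0)^r>1$, and the claim follows.
\end{proof}

\subsection{The optimal log-Sobolev constant}

Let $\mathcal E(f):=\sum_{\{x,y\}}w(x,y)(f(y)-f(x))^2$. The log-Sobolev constant and the Dirichlet eigenvalue of $W$ are
\[
\alpha:=\inf_{f\text{ non-constant},\ f\ge0}\frac{\mathcal E(f)}{\Ent(f^2)},\qquad
\lambda_W:=\inf_{f\ne0,\ f|_{V\setminus W}=0}\frac{\mathcal E(f)}{\|f\|_2^2},
\]
where the entropy and the norm refer to $m$. By a theorem of Hermon and Peres \cite{HP}, there is a universal $c_0>0$ such that every finite reversible chain satisfies
\begin{equation}\label{eq:HP}
\alpha\ge c_0\min_{0<m(W)\le1/2}\frac{\lambda_W}{\log(1/m(W))}.
\end{equation}

\begin{theorem}\label{thm:LSI}
Let $G$ be a finite chain with combinatorial distance, $\D\le1$ and $\kappa\ge K>0$. Then, for a universal $c>0$,
\[
\alpha\ge\frac{c\,K^{3/2}}{\log\left(1+\sqrt K/P_0\right)}\ge c\,KP_0 .
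\]
\end{theorem}

\begin{proof}
Let $0<m(W)\le\frac12$, and let $S$ minimize $h(S)$ among the non-empty subsets of $W$. The spectral gap is at least $K$ \cite{Oll}, so $\lambda_W\ge K/2$. Cheeger's inequality gives $\lambda_W\ge h(S)^2/2$. Thus $\lambda_W\ge t^2/2$ for $t:=\max(h(S),\sqrt K)$. By Theorem~\ref{thm:LG},
\[
\log\frac1{m(W)}\le\log\frac1{m(S)}\le\frac{8t}K\log\left(1+\frac{4t}{P_0}\right)\le\frac{32t}K\log\left(1+\frac t{P_0}\right).
\]
As $t/\log(1+t/P_0)$ is increasing in $t$, we get
\[
\frac{\lambda_W}{\log(1/m(W))}\ge\frac{Kt}{64\log(1+t/P_0)}\ge\frac{K^{3/2}}{64\log(1+\sqrt K/P_0)}.
\]
The claim follows from \eqref{eq:HP}.
\end{proof}

The matching examples extend the construction in \cite{Mun25}, which treats the case $K=P_0$.

\begin{theorem}\label{thm:LSIexample}
For all $0<K\le\frac1{16}$ and $0<q\le\frac18$, there is a birth death chain with $\D\le1$, $P_0=q$ and $\kappa\ge K$ such that
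\[
\alpha\le\frac{25e^8K^{3/2}}{\log\left(1+\sqrt K/q\right)}.
\]
\end{theorem}

\begin{proof}
Let $n:=\lfloor K^{-1/2}\rfloor$, so that $n\ge4$ and $n\ge\frac45K^{-1/2}$. Put $b_k:=q$ for $k<n$ and $b_k:=\frac14$ for $k\ge n$. On $\{0,\ldots,2n\}$, we set
\[
P(k,k+1):=b_k\quad(k<2n),\qquad P(k,k-1):=b_k+Kk\quad(k>0).
\]
Then $\D\le1$ and $P_0=q$, and $\kappa\ge K$ by \eqref{eq:bd}. The measure $m$ is decreasing, with $m(k)/m(k-1)=b_{k-1}/(b_k+Kk)$. For $k>n$, this ratio is at least $e^{-8Kn}$. Hence $m\ge e^{-8}m(n)$ on $W:=\{n+1,\ldots,2n\}$, and $f(k):=(k-n)_+$ satisfies
\[
\frac{\mathcal E(f)}{\|f\|_2^2}\le\frac{n\,m(n)/4}{e^{-8}m(n)\,n^3/3}\le2e^8K .
\]
Next, $m(\lfloor n/2\rfloor)\le2/n$ and $m(n)\le4q\,m(n-1)$. There are at least $n/4$ integers $k$ with $\lfloor n/2\rfloor<k<n$, and each has $m(k-1)/m(k)\ge1+Kn/(2q)$. Therefore,
\[
m(W)\le n\,m(n)\le\left(1+\frac{Kn}{2q}\right)^{-n/4},\qquad\mbox{so}\qquad
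\log\frac1{m(W)}\ge\frac{2}{25\sqrt K}\log\left(1+\frac{\sqrt K}q\right).
\]
Jensen's inequality gives $\Ent(f^2)\ge\|f\|_2^2\log(1/m(W))$, and the claim follows.
\end{proof}

\subsection{Gaussian isoperimetry under negative curvature}

The last result holds for every path distance.

\begin{theorem}\label{thm:negative}
Let $G$ be a finite chain with $\kappa\ge-K$, where $K\ge0$. Let $M\ge1$ and $\rho>0$, and assume
\[
m(V\setminus B_r(A))\le Me^{-\rho r^2}\qquad\mbox{for all } r\ge0\mbox{ and all } A \mbox{ with } m(A)\ge\tfrac12 .
\]
If $\theta:=K/(2P_0\rho)<1$, then there is $c>0$, depending only on $M$ and $\theta$, such that
\[
h(W)\ge c\,P_0\sqrt{\rho\log(1/m(W))}\qquad\mbox{whenever } 0<m(W)\le\tfrac12 .
\]
\end{theorem}

\begin{proof}
Let $v:=m(W)$, $h:=h(W)$ and $t:=\log(1/v)\ge\log2$. Theorem~\ref{thm:HK} gives a set $W':=W_{2h}$ with $m(W')\ge v/2$. We define $r_1,r_2>0$ by $\rho r_1^2=\log(4M/v)$ and $\rho r_2^2=\log(4M)$, and we put $r:=r_1+r_2$.

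We have $m(B_{r_1}(W'))>\frac12$, since otherwise concentration for the complement would give $m(W')\le v/4$. Applying concentration once more yields $m(B_r(W'))\ge\frac34$. By Theorem~\ref{thm:HK},
\[
\frac14\le\frac v2\left(e^{2hr/P_0}-1\right)e^{\theta\rho r^2}.
\]
The constants $C_i>0$ below depend only on $M$ and $\theta$. Since $\theta\rho r^2\le\frac{1+\theta}2t+C_1$, we obtain
\[
\frac{2hr}{P_0}\ge\log\left(1+C_2e^{(1-\theta)t/2}\right)\ge C_3t .
\]
Together with $r\le C_4\sqrt{t/\rho}$, this proves the theorem.
\end{proof}

\end{document}
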